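\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Diophantine tuples with more than twelve elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
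A $D(n)$-tuple is a set of nonzero numbers in which every product of two
distinct elements becomes a square when $n$ is added. We consider the variety
of such tuples with $13$ elements, up to scaling, with $n$ variable and with
no element satisfying $a^2+n=0$. We prove that all its subvarieties of
positive dimension are of general type. Combined with the Bombieri--Lang
conjecture, proofs of which were announced in December 2026, this shows that
the variety has finitely many points over every number field. Under that
hypothesis, a $D(n)$-tuple of integers has at most $12$ elements unless $n$
lies in one of finitely many square classes, a $D(\pm p^r)$-tuple has at most
$13$ elements for all large primes $p$ and all $r$, and there are only
finitely many rational Diophantine tuples with more than $12$ elements. The
main step is a height inequality for weighted points on a line, over a base
of arbitrary dimension.
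\end{abstract}

\maketitle

\section{Introduction}

For a nonzero integer $n$, a set $A$ of nonzero integers is called a
$D(n)$-tuple if $ab+n$ is a square whenever $a,b\in A$ are distinct. The same
definition makes sense in any field, and $D(1)$-tuples in $\Q$ are known as
rational Diophantine tuples. Diophantus knew a rational quadruple, Euler
constructed quintuples, and Gibbs~\cite{Gibbs} found sextuples. Dujella,
Kazalicki, Miki\'c and Szikszai~\cite{DKMS} showed that there are infinitely
many sextuples. The central problem of the subject is to decide how large a
tuple can be; see~\cite{Dbook}.

Write $M_n$ for the supremum of $|A|$ over the $D(n)$-tuples of integers.
It is known that $M_1=4$~\cite{HTZ} and $M_{-1}=3$~\cite{BCM}.
Dujella~\cite{D04} proved that $M_n=O(\log|n|)$ for $|n|\ge2$, and
Yip~\cite{Yip} improved the implied constant. For tuples of positive
integers and a prime $p$, Dujella and Luca~\cite{DL} found an absolute bound
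when $n=\pm p$. Recently Dujella~\cite{D26} lowered it to $2^{121}$. He
obtained the same bound for $n=\pm p^r$ when no element is divisible by $p$,
and deduced the bound $O(r)$ without this restriction.

For arbitrary $n$ the problem is tied to the Bombieri--Lang conjecture:
\begin{itemize}
\item[(BL)] \emph{If $Z$ is a geometrically irreducible variety of general
type and positive dimension over a number field $k$, then $Z(k)$ is not
Zariski dense in $Z$.}
\end{itemize}
This is a consequence of Vojta's height inequality. Proofs of that inequality
were announced in December 2026 by Alp\"oge and a collaborator (see the
account in~\cite{Report}) and by OpenAI~\cite[Theorem~A]{OAI}. We have not
checked these proofs, so we name (BL) in every statement that uses it.

By the theorem of Caporaso, Harris and Mazur~\cite{CHM}, applied to the curves
$y^2=\prod_{i=1}^5(a_ix+n)$, statement (BL) implies that $M_n$ is bounded.
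This well-known argument supplies no numerical value, because (BL) says
nothing about the subvarieties on which rational points may accumulate. In
this paper we show that for $13$ elements there are no such subvarieties.

\emph{Scaling} replaces the pair $(A,n)$ by $(\lambda A,\lambda^2n)$. We call
a $D(n)$-tuple \emph{anisotropic} if $a^2+n\ne0$ for all its elements. This
is automatic unless $-n$ is a square. The value $ab+n=0$ is allowed for
$a\ne b$.

\begin{theorem}[finiteness]\label{thm:main}
Assume {\rm(BL)}, and let $k$ be a number field. Up to scaling, there are only
finitely many pairs $(A,n)$ in which $n\in k^*$ and $A$ is an anisotropic
$D(n)$-tuple in $k$ with more than $12$ elements.
\end{theorem}

For an integer $n$, put $C(n)=13$ if $-n$ is a square and $C(n)=12$ otherwise.

\begin{corollary}[arbitrary parameters]\label{cor:int}
Assume {\rm(BL)}. Then $M_n\le12$ whenever the squarefree part of $n$ lies
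outside a finite set. Moreover, for all but finitely many $n$, every
$D(n)$-tuple of integers with greatest common divisor $1$ has at most $C(n)$
elements.
\end{corollary}

\begin{corollary}[prime powers]\label{cor:pp}
Assume {\rm(BL)}. There is $p_0$ such that $M_n\le C(n)$ for $n=\pm p^r$, for
all primes $p>p_0$ and all $r\ge1$.
\end{corollary}

\begin{corollary}[rational tuples]\label{cor:rat}
Assume {\rm(BL)}. There are only finitely many rational Diophantine tuples
with more than $12$ elements.
\end{corollary}

By~\cite{DKMS}, the number $12$ in Theorem~\ref{thm:main} cannot be lowered
below $6$. We do not determine its best value, nor the finite exceptional
sets. The arithmetic statements follow from the next theorem, which is
unconditional.

\begin{theorem}[general type]\label{thm:geom}
Let $Z$ be a smooth complex projective variety of positive dimension, let
$n\in\CC(Z)^*$, and let $\{a_1,\ldots,a_{13}\}$ be an anisotropic
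$D(n)$-tuple in $\CC(Z)$.
\begin{enumerate}
\item If $Z$ is a curve of genus $g$, then
$\sum_i\deg(a_i^2/n)\le2766\max(0,2g-2)$.
\item If $\CC(Z)$ is algebraic over $\CC(a_1^2/n,\ldots,a_{13}^2/n)$, then
$Z$ is of general type.
\end{enumerate}
\end{theorem}

In particular, an anisotropic $D(n)$-tuple in $\CC(t)$ with some $a^2/n$
nonconstant has at most $12$ elements, whatever the degree of $n$. Over
$\Z[t]$, the bound $12$ for linear $n$ is due to Dujella, Fuchs and
Walsh~\cite{DFW}, and the bound $98$ for quadratic $n$ to
Jurasi\'c~\cite{Jur}. Tsang and Yip~\cite{TY} proved an absolute bound for
polynomials when squares are replaced by sufficiently high powers.

The plan of controlling the special subvarieties and then applying (BL) goes
back to Vojta's work on B\"uchi's problem~\cite{Vojta}. In our situation a
family of tuples gives sections of a ruled surface, and the square conditions
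force many of their intersections to be tangencies. Miyaoka~\cite{Mi84} and
Langer~\cite{L03} bounded such tangencies by Chern class inequalities, and
Tan~\cite{Tan} used Chern class inequalities to bound heights. Two more things
are needed here. We must allow every possible collision of the sections. We
must also allow a base of any dimension, since an inequality for curves alone
is not known to imply general type. Proposition~\ref{prop:height} does both,
by means of an explicit bundle of logarithmic forms.

\section{A preliminary Chern class inequality}

Let $Y$ be a smooth complex projective surface, $\Delta$ a simple normal
crossing divisor, and $H$ an ample $\Q$-divisor. Degrees and slopes are taken
with respect to $H$, and $2\ch_2=c_1^2-2c_2$. We use the logarithmic
Bogomolov--Gieseker inequality~\cite{Moch,L16}: a slope semistable
torsion-free Higgs sheaf $\cV\to\cV\otimes\Omega^1_Y(\log\Delta)$ of rank $r$
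satisfies
\begin{equation}\label{eq:BG}
 2\ch_2(\cV)\le c_1(\cV)^2/r.
\end{equation}
The following lemma is a form of Miyaoka's inequality $c_1^2\le3c_2$ in higher
rank~\cite{Mi87a}. The use of the Higgs sheaf $\cE\oplus\cO_Y$ follows Simpson
and Langer; see~\cite{L16}.

\begin{lemma}\label{lem:chern}
Let $\cE$ be a vector bundle of positive degree on $Y$, and let
$\vartheta\colon\cE\to\Omega^1_Y(\log\Delta)$ be a homomorphism. Suppose that
all quotients of $\cE$ have degree $\ge0$ and that all subsheaves of
$\ker\vartheta$ have degree $\le0$. Then
\[
 2\ch_2(\cE)\le T/3,\qquad\text{where}\quad T=(c_1(\cE)\cdot H)^2/H^2.
\]
\end{lemma}

\begin{proof}
Give $\cE\oplus\cO_Y$ the Higgs field $(e,f)\mapsto(0,\vartheta(e))$. Let
$\cV_1,\cV_2,\ldots$ be the quotients of its Harder--Narasimhan filtration as
a Higgs sheaf. Let $\cV_i$ have rank $r_i$ and degree $d_i\deg\cE$. The ratios
$d_i/r_i$ decrease, the last one is nonnegative, and $\sum d_i=1$.
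By~\eqref{eq:BG} and the Hodge index theorem,
$2\ch_2(\cV_i)\le Td_i^2/r_i$. If $r_1\ge3$, the sum of these bounds is at
most $Td_1/r_1\le T/3$.

Suppose that $r_1\le2$. Since $\cV_1$ has positive degree, it is not contained
in $\ker\vartheta\oplus\cO_Y$. Being invariant and saturated, it therefore
contains $\cO_Y$. Thus $\cV_1=\mathcal G\oplus\cO_Y$ for a line bundle
$\mathcal G$. Now~\eqref{eq:BG} reads $\mathcal G^2\le\mathcal G^2/2$, so
$2\ch_2(\cV_1)\le0$. The other quotients contribute at most
$T(1-d_1)d_1/2\le T/8$.
\end{proof}

\section{A height inequality for weighted sections}\label{sec:height}

In this section $Z$ is a smooth complex variety, not necessarily complete,
and $B\subset Z$ is a smooth connected projective curve such that
$\Omega^1_Z|_B$ and the normal bundle $N_{B/Z}$ are nef. For example, $Z=B$
may be a curve of positive genus. Let $t_i\colon Z\to\PP^1$ be finitely many
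distinct morphisms, which we call \emph{sections}. We assume that the reduced
union $S$ of the loci $t_i=t_j$, $i\ne j$, is a smooth divisor transversal to
$B$. Give $t_i$ a rational weight $\alpha_i\in(0,1]$, and put
\[
 W=\sum_i\alpha_i,\qquad \chi=W-2.
\]
We assume that $\chi>0$ and that no set of sections has weight $W/2$. We write
$x_+=\max(x,0)$.

For $z\in B$, let $\rho_{ij}(z)$ be the intersection multiplicity over $z$ of
the graphs of $t_i$ and $t_j$ in $B\times\PP^1$, with $\rho_{ii}=\infty$. A
\emph{cluster} is a triple $e=(z,\rho,I)$, where $\rho\ge1$ is an integer and
$I$ is a class, with at least two members, of the equivalence relation
$\rho_{ij}(z)\ge\rho$. Put
\[
 w_e=\sum_{i\in I}\alpha_i,\qquad \bar w_e=\min(w_e,W-w_e).
\]
Blow up common points of the graphs until they become disjoint, and call the
resulting surface $\widehat X$. There is one blow-up for each cluster. The
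fibres of $\widehat X\to B$ are reduced trees of rational curves, and the
clusters are the edges of their dual graphs. The edge $e$ separates the
sections in $I$ from the others.

Direct each edge towards its lighter side. No vertex has two incoming edges,
so each tree has a unique vertex from which all edges point away. We call it
the \emph{centre}. The edges with given $z$ and $I$ form a directed path,
called a \emph{chain}. Its inner vertices have valence two and meet no
section. Put $s_e=1/\ell$ if the chain of $e$ has $\ell$ edges and starts at
the centre, and $s_e=0$ if it starts elsewhere.

Define
\[
 \phi(w,s)=\begin{cases}
 \frac34\bigl((w-1+s)_+\bigr)^2,& w\le1+s,\\
 (w-1)^2+(w-1)s+s^2,& w\ge1+s.
 \end{cases}
\]
Call $e$ \emph{simple} if $I=\{i,j\}$, $w_e\le1$ and $s_e=1$. The \emph{cost}
of $e$ is
\[
 c_e=\begin{cases}
 3\alpha_i\alpha_j,& e\text{ simple},\\
 \chi(2w_e-W)_++\phi(\bar w_e,s_e),&\text{otherwise}.
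 \end{cases}
\]

\begin{proposition}\label{prop:height}
We have
\[
 2\chi\sum_i\alpha_i\deg(t_i|_B)\le\chi\,K_Z\cdot B+\sum_ec_e.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the surface.} In each fibre of $\widehat X$, contract leaves
until only the centre remains. This gives a ruled surface $X_1$, from which
$\widehat X$ is recovered by one blow-up for each edge $e$. The sections
through the point blown up have total weight $\bar w_e$. Let $f\colon X\to B$
be obtained from $X_1$ by performing the blow-ups with $e$ not simple. The
sections $\sigma_i\subset X$ are disjoint, except for one transversal crossing
on a centre for each simple edge. Hence the union $\Delta$ of the sections and
the noncentral components of fibres is a simple normal crossing divisor.

For $e$ not simple, let $E_e$ be the sum of the components beyond $e$. These
are the total transforms of the exceptional curves, so they are orthogonal and
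$E_e^2=-1$. Sums involving $E_e$ will run over the edges that are not simple.
Let $\Gamma$ be the pull-back of $K_{X_1/B}+\sum\alpha_i\sigma_i$ to $X$. Then
\begin{equation}\label{eq:adj}
 K_{X/B}+\sum\alpha_i\sigma_i=\Gamma+\sum(1-\bar w_e)E_e.
\end{equation}
Compute the square of $K_{\widehat X/B}+\sum\alpha_i\sigma_i$ once from $X_1$
and once from $B\times\PP^1$. Since
$(w_e-1)^2-(\bar w_e-1)^2=\chi(2w_e-W)_+$, we get
\begin{equation}\label{eq:Gamma}
 \Gamma^2=2\chi\sum_i\alpha_i\deg(t_i|_B)-\chi\sum_e(2w_e-W)_+.
\end{equation}

The construction extends over $Z$. Indeed, let $x$ be a local equation of $S$,
and choose the coordinate $t$ on $\PP^1$ so that the $t_i$ are finite. Then
$t_i-t_j$ is a unit times a power of $x$, so the tree is constant along each
component of $S$. The centre has a coordinate of the form $(t-t_i)/x^\rho$,
and these coordinates define a $\PP^1$-bundle $\cX_1\to Z$ extending $X_1$.
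Blowing up the parts of the sections over $S$, in the same order as before,
gives a smooth variety $\cX\to Z$ whose restriction over $B$ is $X$.

\emph{Step 2: a nef divisor.} We claim that
$\Lambda=\Gamma-\sum(\bar w_e-1)_+E_e$ is nef (compare~\cite{Fed}). It is the
pull-back of $\Lambda'=K_{X'/B}+\sum\alpha_i\sigma_i$, where $X'$ is obtained
from $X_1$ by the blow-ups with $\bar w_e>1$. On the component at the end of
$e$, its degree is $\bar w_e-1-\sum(\bar w_{e'}-1)_+$, summed over the edges
$e'$ leaving that component. This is nonnegative because
$\sum\bar w_{e'}\le\bar w_e$. On a centre its degree is
$\chi-\sum(\bar w_{e'}-1)_+$. The last sum is at most $\chi/2$ if it has one
nonzero term, and at most $W-2$ if it has more.

The relative differential with simple poles of residues $1,-1$ along
$\sigma_i,\sigma_j$ has no vertical poles. Thus
$K_{X'/B}+\sigma_i+\sigma_j$ is equivalent to an effective vertical divisor.
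The vector $(2\alpha_i/W)_i$ has entries in $[0,1]$ with sum $2$, so it is a
convex combination of indicator vectors of pairs. Hence $\Lambda'$ is
equivalent to an effective $\Q$-divisor supported on sections and fibres. It
could therefore be negative only on a section with $\sigma_i^2<0$. For such a
section, adjunction gives
$\Lambda'\cdot\sigma_i\ge-(1-\alpha_i)\sigma_i^2\ge0$. This proves the claim.

\emph{Step 3: two divisors.} For $e$ not simple put
\[
 \tau_e=(\bar w_e-1+s_e)_+,\qquad
 \mu_e=\min(\tau_e/2,s_e),\qquad \nu_e=\tau_e-\mu_e.
\]
Then $\mu_e^2+\mu_e\nu_e+\nu_e^2=\phi(\bar w_e,s_e)$, and
\begin{equation}\label{eq:munu}
 0\le\mu_e\le s_e,\qquad
 (\bar w_e-1)_+\le\nu_e\le(\bar w_e-1)_++\mu_e.
\end{equation}
Let $P=\sum\mu_eE_e$, $M_0=f^*K_Z+P$ and $L_0=\Gamma-\sum\nu_eE_e$.
By~\eqref{eq:munu}, $L_0+M_0$ is the sum of the nef divisor $\Lambda+f^*K_Z$
and a divisor between $0$ and $P$. The negative part $N$ of its Zariski
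decomposition therefore satisfies $0\le N\le P$. Put $L=L_0-N/2$ and
$M=M_0-N/2$. Then $L+M$ is nef, and
\begin{equation}\label{eq:lower}
\begin{split}
 L^2-LM+M^2&=\tfrac14(L+M)^2+\tfrac34(L-M)^2\ge L_0^2-L_0M_0+M_0^2\\
 &=\Gamma^2-\chi\,K_Z\cdot B-\sum_{e\text{ not simple}}\phi(\bar w_e,s_e).
\end{split}
\end{equation}
Let $\delta$ be the sum of $\alpha_i\alpha_j$ over the simple edges.
By~\eqref{eq:Gamma} and~\eqref{eq:lower}, it remains to prove
\begin{equation}\label{eq:goal}
 L^2-LM+M^2\le3\delta.
\end{equation}
The class $M$ is numerically effective and vertical, in the sense that it is
numerically equivalent to an effective $\Q$-divisor contained in fibres. So
$M^2\le0$ and $M(L+M)\ge0$, whence $LM\ge0$. If $L(L+M)\le0$, then $L^2\le0$
and~\eqref{eq:goal} follows. We may therefore assume that $L(L+M)>0$.

Using~\eqref{eq:adj}, write $M=f^*(K_Z+S)-U$ and
$L=K_{X/B}+\sum\alpha_i\sigma_i-V$, where
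\[
 U=f^*S-P+N/2,\qquad V=\sum(1-\bar w_e+\nu_e)E_e+N/2.
\]
Along a path from the centre the sum of the $s_e$ is at most $1$. Hence
$0\le U\le f^*S$ and $V\ge0$. On a centre over $S$, the coefficients of $U$
and $V$ are $1$ and $0$. On any component over $S$, the coefficient of $V-U$ is
\[
 -1+\sum(1-\bar w_e+\tau_e)\ge-1+\sum s_e,
\]
with sums along the path from the centre to that component. Thus $V\ge U$,
except possibly on centres and on the inner vertices of chains starting at a
centre.

\emph{Step 4: a bundle of logarithmic forms.} By Kawamata's covering
lemma~\cite[Section~4.1]{Laz}, there is a finite cover $\pi\colon Y\to X$ with
$Y$ smooth, such that $\Delta_Y=\pi^{-1}(\Delta)$ has simple normal crossings
and all the $\Q$-divisors above become integral. We omit pull-backs from the
notation. Let $\xi$ and $\eta$ be local equations on $Y$ of $U$ and of
$V+\sum(1-\alpha_i)\sigma_i$. We work inside the rational sections of the
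pull-back of $\Omega^1_{\cX}$ to $Y$. Put
\[
 \cM=\Omega^1_Z+\xi\,\Omega^1_Z(\log S).
\]
If $x,x_2,\ldots,x_d$ are coordinates on $Z$ with $S=\{x=0\}$, then $\cM$ has
the basis $\xi\,dx/x,dx_2,\ldots,dx_d$. So $\cM/\Omega^1_Z\cong\cO_G(G)$, where
$G$ is the pull-back of $P-N/2$. Consequently $c_1(\cM)=M$ and
$2\ch_2(\cM)=(\deg\pi)M^2$.

Away from the crossings of sections, define locally
\[
 \cE=\cM\oplus\cO_Y\cdot\eta\theta.
\]
Here $\theta$ is a form on $\cX$, with logarithmic poles along the sections
and the fibres over $S$, that lifts a generator of
$K_{X/B}+\sum\sigma_i$. Let $y$ be a fibre coordinate on $\cX_1$ in which the
sections are $y=y_i$, with $y_i$ regular. We choose $\theta$ as follows.
\begin{enumerate}
\item[(a)] At a point lying on no noncentral component, take
$\theta=d\log(y-y_i)$ if the point is on $\sigma_i$. Otherwise take
$\theta=dy$, or $d(1/y)$ at $y=\infty$.
\item[(b)] For a chain starting at a centre, fix $y$ and an index $i$ on its
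lighter side. Take $\theta=d\log(y-y_i)$ at the nodes corresponding to its
edges and on its inner components.
\item[(c)] At all other points take any lift.
\end{enumerate}
The choice in (b) is admissible. At such a point the relative logarithmic
differentials are generated by $d\log((y-y_i)/x^\rho)$ for some $\rho$, and
this form differs from $\theta$ by $\rho\,dx/x$. Finally, at a crossing of
$\sigma_i$ and $\sigma_j$, where we may take $x=y_i-y_j$, let $\cE$ have the
basis
\[
 (y-y_i)^{-\alpha_i}d(y-y_i),\quad (y-y_j)^{-\alpha_j}d(y-y_j),\quad
 dx_2,\ldots,dx_d.
\]
The fractional powers stand for local equations of the corresponding divisors
on $Y$.

To see that these free modules glue to a vector bundle, it suffices to compare
them at generic points of curves. Up to a unit factor, two lifts $\theta$
differ by a section of $\Omega^1_Z(\log S)$. So the choice is irrelevant away
from $S$, and also on components where $V\ge U$. On an inner component in (b)
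only one form was used. On a centre every choice gives $\Omega^1_{\cX}$. The
basis at a crossing gives the same modules along $\sigma_i$, $\sigma_j$ and
the centre. Thus $\cE$ is well defined, and there is an exact sequence
\begin{equation}\label{eq:seq}
 0\longrightarrow\cM\longrightarrow\cE\longrightarrow
 \mathcal I\otimes L\longrightarrow0.
\end{equation}
The ideal $\mathcal I$ is generated by $(y-y_i)^{\alpha_i}$ and
$(y-y_j)^{\alpha_j}$ over each crossing and is trivial elsewhere. Its colength
is $(\deg\pi)\delta$. Therefore
\begin{equation}\label{eq:chE}
 c_1(\cE)=L+M,\qquad 2\ch_2(\cE)=(\deg\pi)(L^2+M^2-2\delta).
\end{equation}

\emph{Step 5: conclusion.} The sections of $\cE$ have at most logarithmic
poles, and none along the centres. Restriction of forms from $\cX$ to $X$
thus gives a map $\vartheta\colon\cE\to\Omega^1_Y(\log\Delta_Y)$. Since $B$ is
transversal to $S$, its kernel lies in the pull-back of $N_{B/Z}^*$. All
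subsheaves of the kernel therefore have degree $\le0$ for every polarization.

Take $H=L+M+\eps H_0$, with $H_0$ ample on $Y$ and $\eps>0$ small and rational.
Then $L\cdot H>0$. The bundle $\cM$ contains the nef bundle $\Omega^1_Z$ of
the same rank. By~\eqref{eq:seq}, $\cE$ has positive degree and all its
quotients have degree $\ge0$. Apply Lemma~\ref{lem:chern} and let $\eps\to0$.
By~\eqref{eq:chE} we obtain $L^2+M^2-2\delta\le(L+M)^2/3$, which
is~\eqref{eq:goal}.
\end{proof}

\section{The clusters of a Diophantine tuple}\label{sec:tuple}

Let $B$ be a smooth complex projective curve, and let
$\{a_1,\ldots,a_{13}\}$ be an anisotropic $D(n)$-tuple in $\CC(B)$. In this
section we assume that $n=-\iota^2$ with $\iota\in\CC(B)^*$. Put $a_0=0$ and
\[
 u_i=\frac{\iota+a_i}{\iota-a_i},\qquad t_i=u_i^2,\qquad h_i=\deg u_i
 \qquad(0\le i\le13).
\]
The $u_i$ are distinct and nonzero, $u_0=1$, and
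$h:=\sum h_i=\frac12\sum_{i\ge1}\deg(a_i^2/n)$. We have
\[
 u_i+u_j=\frac{-2(a_ia_j+n)}{(\iota-a_i)(\iota-a_j)}.
\]
Since $n$ is a square in $\CC(B)$, it follows that
\begin{equation}\label{eq:triangle}
 (u_i+u_j)(u_j+u_l)(u_l+u_i)\quad\text{is a square}
\end{equation}
for any three distinct indices in $\{0,\ldots,13\}$.

Our sections are $t_0,\ldots,t_{13}$ and the constants $0,\infty$. We give
each of these two constants the weight $0.6$, and put
\[
 \alpha_0=0.4,\qquad\alpha_1=\cdots=\alpha_{13}=0.31.
\]
Thus $W=5.63$ and $\chi=3.63$, and no set has weight $W/2$. For $i\ne j$, the
equality $t_i=t_j$ means $a_ia_j+n=0$. It can hold only for disjoint pairs of
nonzero indices, and we regard each such pair as one section of weight $0.62$.

For a cluster $e$ over $z$, let $J$ be the set of indices $i$ for which $t_i$
belongs to $e$, and put $m=|J|$. Let $v$ be the order at $z$, and
$\lambda_i=v(u_i)$. We say that $e$ has \emph{type~I} if it contains one of
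the sections $0,\infty$; then $J\subset\{1,\ldots,13\}$. Otherwise $e$ has
\emph{type~II}. In that case $(u_i/u_j)(z)=\pm1$ for $i,j\in J$. The relation
$(u_i/u_j)(z)=1$ then divides $J$ into one or two \emph{classes}.

\begin{lemma}\label{lem:parity}
If $e$ has type~I, then $s_e\le1/2$, and $s_e\le1/4$ when $m\ge3$. If $e$ has
type~II, with two classes and $m\le13$, then $s_e\le1/2$.
\end{lemma}

\begin{proof}
Inverting all the $u_i$ preserves~\eqref{eq:triangle}. We may thus assume that
$\lambda_i\ge0$ for $i\in J$.

Suppose that some $\lambda_i$ is positive and odd, and that
$\lambda_j\ge\lambda_i$ with $j\ne i$. By~\eqref{eq:triangle} with $l=0$, the
order $v(u_i+u_j)$ is even. Hence $(u_j/u_i)(z)=-1$, and in particular
$\lambda_j=\lambda_i$. Three indices cannot be pairwise related in this way.
So at most two indices $j$, including $i$, satisfy $\lambda_j\ge\lambda_i$.

A chain of type~I has length $2(\lambda-\lambda')$, where
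$\lambda=\min_{i\in J}\lambda_i$ and
$\lambda'=\max_{i\notin J}\lambda_i\ge0$. If $m\ge3$, both $\lambda$ and
$\lambda'$ are even by the previous paragraph. This proves the first assertion.

For type~II, let $\lambda$ be the common value of $\lambda_i$, $i\in J$.
Suppose that $\lambda$ is odd. Then $m=2$, and the chain of $e$ is directly
preceded by an edge of type~I with the same set $J$. That edge has weight
$1.22<W/2$, so it points into the initial vertex of the chain. Hence $s_e=0$.

Now let $\lambda$ be even. By the ultrametric inequality, the minimum $\rho_2$
of $v(t_i-t_j)$ over $i,j\in J$ is attained with $i,j$ in different classes.
Fix such a pair, so that $v(u_i+u_j)=\rho_2-\lambda$. Choose an index
$l\notin J$ with $v(t_l-t_i)$ maximal. The chain has length $\rho_2-\rho_1$,
where $\rho_1=\max(2\lambda,v(t_l-t_i))$. If $v(t_l-t_i)<2\lambda$, this order
equals $2\lambda_l$. So in all cases $v(t_l-t_i)\equiv\rho_1\pmod2$. Since
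$v(u_l-u_i)\le\rho_1-\lambda<v(u_i+u_j)$, we have $v(u_l+u_j)=v(u_l-u_i)$.
The square in~\eqref{eq:triangle} therefore has order
$\rho_2-\lambda+v(t_l-t_i)$. It follows that $\rho_2-\rho_1$ is even.
\end{proof}

We compare the costs with numbers $\beta_e$ whose sum can be computed exactly.
Put
\[
 p_{ij}=3\alpha_i\alpha_j,\qquad
 q_{ij}=\tfrac34(\alpha_i+\alpha_j-\tfrac12)^2,\qquad
 q=\tfrac34(0.41)^2=0.126075.
\]
For $i,j\ge1$ the values are $p_{ij}=0.2883$, $q_{ij}=0.0108$,
$p_{0i}=0.372$ and $q_{0i}=0.033075$. With sums over pairs $i<j$ in $J$, define
\[
 \beta_e=\begin{cases}
 mq+\frac12\sum(p_{ij}+q_{ij}),&\text{type I},\\[4pt]
 \displaystyle\sum_{\text{same class}}p_{ij}
 +\sum_{\text{different classes},\ t_i\ne t_j}q_{ij},&\text{type II}.
 \end{cases}
\]

\begin{lemma}\label{lem:sum}
We have $\sum_e\beta_e=4.498575\,h$.
\end{lemma}

\begin{proof}
The index $i$ occurs in $2\deg t_i=4h_i$ clusters of type~I. Let $i\ne j$ and
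$t_i\ne t_j$. The graphs of $u_i$ and $u_j$ have intersection number $h_i+h_j$.
Their local intersection number is half the number of clusters of type~I
containing $i,j$, plus the number of clusters of type~II containing $i,j$ in
the same class. This follows from
$v(t_i-t_j)=v(u_i-u_j)+v(u_i+u_j)$, since at most one term on the right
exceeds $\min(\lambda_i,\lambda_j)$; at common poles use the reciprocals.
The same holds for the graphs of $u_i$ and $-u_j$, with different classes in
place of the same class. Thus $p_{ij}$ and $q_{ij}$ both have total
coefficient $h_i+h_j$. This remains true if $t_i=t_j$, when only the $4h_i$
clusters of type~I contribute. As $h_0=0$, the sum is
\[
 \bigl(12(0.2883+0.0108)+0.372+0.033075+4q\bigr)h=4.498575\,h.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
Every cluster satisfies $c_e\le\beta_e$. If $m=14$ and the class of the index
$0$ has at most two members, then $c_e\le\beta_e-\chi$.
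\end{lemma}

By Lemma~\ref{lem:parity}, this reduces to a few quadratic inequalities. They
are verified in Appendix~\ref{app}.

\section{From the height inequality to general type}

Let $Z$ and the tuple be as in Theorem~\ref{thm:geom}, and put $d=\dim Z$.
After blowing up $Z$, we may assume that each $a_i^2/n$ is a morphism to
$\PP^1$. Let $H$ be the sum of the thirteen pull-backs of $\cO(1)$.

\begin{proposition}\label{prop:nef}
If $Z$ is not uniruled, then $H\cdot Q^{d-1}\le2766\,K_Z\cdot Q^{d-1}$ for
every nef class $Q$.
\end{proposition}

\begin{proof}
By continuity we may take $Q$ to be an ample divisor. Let $B$ be a general
intersection of $d-1$ members of a large multiple of $Q$, with $B=Z$ if $d=1$.
By Miyaoka's generic semipositivity theorem for non-uniruled
varieties~\cite{Mi87b}, $\Omega^1_Z|_B$ is nef.

Let $Z'$ be the normalization of $Z$ in $\CC(Z)(\iota)$, where $\iota^2=-n$.
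Remove the preimage of a closed subset of $Z$ of codimension at least two, so
that $Z'$ is smooth, the $u_i$ are morphisms, and the divisor $S$ is smooth.
By Bertini's theorem, the preimage $B'$ of $B$ is a smooth connected projective
curve transversal to $S$. The tuple restricts to an anisotropic tuple on $B'$,
with the same coincidences $t_i=t_j$. The normal bundle of $B'$ is the
pull-back of that of $B$, so it is nef. The bundle $\Omega^1_{Z'}|_{B'}$
contains the pull-back of $\Omega^1_Z|_B$, which has the same rank, so it is
nef too. By adjunction and the Hurwitz formula,
\[
 K_{Z'}\cdot B'=\kappa\,K_Z\cdot B+R,
\]
where $\kappa\in\{1,2\}$ is the degree of $B'\to B$ and $R$ is its number of
ramification points.

At a ramification point, $v(\iota)$ is odd and $v(a_i)$ is even for $i\ge1$.
Hence $u_i$ takes the value $1$ if $v(a_i)>v(\iota)$, and the value $-1$
otherwise. If two indices $i,j\ge1$ were of the first kind, then the square
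$a_ia_j+n$ would have odd order at the image point on $B$. So over each
ramification point there is a cluster as in the second assertion of
Lemma~\ref{lem:local}.

Apply Proposition~\ref{prop:height} to $B'\subset Z'$. Its left-hand side is
$2\cdot3.63\cdot0.31\cdot2h=4.5012\,h$. By Lemmas~\ref{lem:sum}
and~\ref{lem:local},
\[
 4.5012\,h\le\chi(\kappa\,K_Z\cdot B+R)+4.498575\,h-\chi R.
\]
Since $2h=\kappa\,H\cdot B$ and $7.26/0.002625<2766$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
For $g\ge1$, part (1) is Proposition~\ref{prop:nef}. For $g=0$, pull the tuple
back to an elliptic curve covering $Z$.

In part (2), the functions $a_i^2/n$ define a generically finite map, so $H$
is nef and big. A rational curve through a general point of $Z$ would
contradict (1). Thus $Z$ is not uniruled, and $K_Z$ is pseudo-effective
by~\cite{BDPP}.

Fix an ample divisor $H_0$ and a rational $\eps>0$. The divisor
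$K_Z+\eps H_0$ is big, and by~\cite{BCHM} it has a log terminal model. On a
common resolution $\widetilde Z$ of $Z$ and this model we have
\[
 K_{\widetilde Z}+\eps H_0=Q+F,
\]
where $Q$ is pulled back from a nef divisor on the model, $F$ is exceptional
over the model, and $Q^d=\vol(K_Z+\eps H_0)>0$. In particular
$F\cdot Q^{d-1}=0$. Proposition~\ref{prop:nef} on $\widetilde Z$ and the
Khovanskii--Teissier inequality~\cite[Section~1.6]{Laz} give
\[
 2766\,Q^d\ge2766\,K_{\widetilde Z}\cdot Q^{d-1}\ge H\cdot Q^{d-1}
 \ge(H^d)^{1/d}(Q^d)^{1-1/d}.
\]
Hence $\vol(K_Z+\eps H_0)\ge H^d/2766^d$ for every such $\eps$. The volume is
continuous, so $\vol(K_Z)>0$.
\end{proof}

\section{Proof of the main theorem and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal T$ be the variety over $k$ defined by
\[
 a_1=1,\qquad a_ia_j+n=x_{ij}^2\quad(1\le i<j\le13),
\]
and by the nonvanishing of $n$, $a_i$, $a_i-a_j$ and $a_i^2+n$. Suppose that
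$\mathcal T(k)$ is infinite. Its Zariski closure then has an irreducible
component $Z$ of positive dimension. Since $Z(k)$ is dense, $Z$ is
geometrically irreducible. The coordinates form an anisotropic $D(n)$-tuple in
$\CC(Z)$. As $a_1=1$, this field is algebraic over the field generated by the
$a_i^2/n$. By Theorem~\ref{thm:geom}, $Z$ is of general type, contrary to (BL).

Thus $\mathcal T(k)$ is finite. Given any anisotropic tuple with at least $13$
elements, scale it so that it contains $1$. Each of its elements lies in a
subset of size $13$ containing $1$. So $n$ and all the elements belong to a
fixed finite set.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:int} and~\ref{cor:rat}]
A rational $D(n)$-tuple has at most one element with $a^2+n=0$, since for two
such elements $a,-a$ we would have $-a^2+n<0$. Hence the rational pairs
$(A,n)$ with more than $12$ elements satisfying $a^2+n\ne0$ form finitely many
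scaling classes. They include all integer pairs with $|A|>C(n)$. Each scaling
class determines the square class of $n$, and contains at most two tuples of
integers with greatest common divisor $1$. Adding the square class of $-1$ to
the exceptions gives Corollary~\ref{cor:int}. Each scaling class contains at
most two pairs with $n=1$, which gives Corollary~\ref{cor:rat}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pp}]
In each of the finitely many scaling classes above, choose a pair $(A_0,n_0)$
with $A_0\subset\Z$ of greatest common divisor $1$. Take $p_0$ larger than all
primes occurring in the rational numbers $n_0$. Suppose that $p>p_0$,
$n=\pm p^r$, and $A$ is a $D(n)$-tuple of integers with $|A|>C(n)$. Then
$A=\lambda A_0$ and $n=\lambda^2n_0$ with $\lambda\in\Z$. So $r$ is even and
$p^{r/2}$ divides $\lambda$. Hence $p^{-r/2}A$ is a $D(\pm1)$-tuple of integers
with at least $13$ elements, contrary to~\cite{HTZ,BCM}.
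\end{proof}

\begin{remark}
Without (BL), Theorem~\ref{thm:geom} and Faltings' theorem still show that
every curve in $\mathcal T$ has finitely many points over each number field.
In particular, no construction by rational parameters or elliptic curves can
produce infinitely many rational Diophantine tuples with $13$ elements.
\end{remark}

\appendix
\section{Verification of the local inequalities}\label{app}

We prove Lemma~\ref{lem:local}. Write $w=w_e$, $\bar w=\bar w_e$, $c=c_e$ and
$\beta=\beta_e$. The function $\phi$ is nondecreasing in $s$, and
$3\alpha_i\alpha_j\le\frac34(\alpha_i+\alpha_j)^2$. So for $s_e\le s\le1$ we
have $c\le\chi(2w-W)_++\phi(\bar w,s)$. This gives
\begin{align}
 c&\le\tfrac34(w-1+s)^2&&\text{if }w\le1+s,\label{eq:small}\\
 c&\le(w-1)^2+(\bar w-1)s+s^2&&\text{in all cases},\label{eq:large}
\end{align}
where~\eqref{eq:large} uses $\frac34(x+s)^2\le x^2+xs+s^2$. All decimal
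coefficients below are exact.

\emph{Type I.} Here $w=0.6+0.31m$ and $\beta=0.074775m^2+0.0513m$. For $m\le2$
use~\eqref{eq:small} with $s=1/2$. It gives $c\le q=\beta$ when $m=1$, and
$c\le0.3888<0.4017=\beta$ when $m=2$. For $m\ge3$, use~\eqref{eq:large} with
$s=1/4$:
\[
 \beta-c\ge\begin{cases}
 -0.021325m^2+0.2218m-0.1225,&3\le m\le7,\\
 -0.021325m^2+0.3768m-1.23,&8\le m\le13.
 \end{cases}
\]
Both polynomials are concave. Their values at $m=3,7$ and at $m=8,13$ exceed
$0.35$, $0.38$ and $0.41$, $0.06$ respectively.

\emph{Type II, $m=2$.} If the two indices are in different classes, then
$s_e\le1/2$ and $c\le q_{ij}=\beta$. If they are in the same class, then
$\beta=p_{ij}$. Either $e$ is simple and $c=\beta$, or $s_e\le1/2$ and
$c\le q_{ij}<\beta$.

\emph{Type II, $3\le m\le13$.} Here $0.93\le w\le4.12$ and
$\sum_{i\in J}\alpha_i^2\le0.31w+0.036$. If the classes have weights $w'$ and
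$w''$, one of which may be zero, the terms $p_{ij}$ alone give
\[
 \beta\ge\tfrac32\bigl((w')^2+(w'')^2\bigr)-0.465w-0.054.
\]
If there is one class, take $s=1$. Then
\[
 \beta-c\ge\begin{cases}
 0.75w^2-0.465w-0.054,&0.93\le w\le2,\\
 0.5w^2+0.535w-1.054,&w\ge2.
 \end{cases}
\]
Both expressions are increasing and positive in their ranges. If there are two
classes, take $s=1/2$ and use $(w')^2+(w'')^2\ge w^2/2$. Then
\[
 \beta-c\ge\begin{cases}
 0.285w-0.2415,&0.93\le w\le1.5,\\
 -0.25w^2+1.035w-0.804,&1.5\le w\le2.815,\\
 -0.25w^2+2.035w-3.619,&2.815\le w\le4.12.
 \end{cases}
\]
This function is continuous and is concave on each interval. Its values at
$w=0.93$, $1.5$, $2.815$, $4.12$ exceed $0.02$, $0.18$, $0.12$, $0.52$.

\emph{Type II, $m=14$.} Here $w=4.43$ and $\bar w=1.2$. With $s=1$ we get
$c\le3.63\cdot3.23+1.08=12.8049$. If the class of the index $0$ has $l$ other
members, then
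\[
 \beta\ge0.372\,l+0.033075(13-l)
 +0.2883\left(\binom l2+\binom{13-l}2\right).
\]
This is convex in $l$, and its values at $l=5,6,7$ are $13.08$, $12.842325$
and $13.18125$. Hence $\beta>c$. For $l\le1$ we have
$\beta\ge66\cdot0.2883>19>c+\chi$. \qed

\end{document}
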